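\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\hc}{\hat c}
\newcommand{\up}{\underline p}
\newcommand{\uw}{\underline w}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title{Traveling waves of the FitzHugh--Nagumo equations\\ up to a nearly optimal value of the small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singular perturbation theory produces traveling waves of the FitzHugh--Nagumo equations when the recovery rate $\eps$ is small enough. For the standard threshold $a=0.1$, computer assisted proofs of Czechowski and Zgliczy\'nski gave wave trains for $\eps\in(0,0.0015]$, and Czechowski obtained a pulse for $\eps\in(0,5\times10^{-5}]$. We prove that both kinds of waves exist for every $\eps\in(0,0.009]$. We also prove that there is no pulse, of any shape or speed, for $\eps\ge0.0135$. The range for the pulse is thus enlarged $180$ times, and it is optimal up to a factor $3/2$. The existence proofs compare all smaller values of $\eps$ with one trajectory at the upper end of the range. This trajectory is estimated by explicit polynomials, without numerical integration.
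\end{abstract}

\section{Introduction}

\subsection{Background}

Waves of the form $(u,w)(x+\theta\tau)$, $\theta>0$, in the FitzHugh--Nagumo model
\[
u_\tau=\gamma^{-1}u_{xx}+f(u)-w,\qquad w_\tau=\eps(u-w),\qquad f(u)=u(u-a)(1-u),
\]
are solutions of
\begin{equation}\label{FHN}
\dot u=v,\qquad \dot v=\gamma\,(\theta v-f(u)+w),\qquad \dot w=\frac{\eps}{\theta}(u-w).
\end{equation}
Periodic orbits are wave trains, and orbits homoclinic to the origin are pulses. As in \cite{Cz} we fix $a=0.1$ and $\gamma=0.2$.

Both kinds of orbits exist for sufficiently small $\eps>0$ \cite{Ca,Co,H1,H2,JKL}. These results do not say how small $\eps$ has to be. Explicit ranges were obtained with computer assistance. By \cite{CZ} and \cite[Theorems 1.2.1--1.2.3]{Cz}, there is a periodic orbit for $\theta=0.61$ and all $\eps\in(0,0.0015]$. By \cite[Theorem 1.2.4]{Cz}, there is a homoclinic orbit for all $\eps\in(0,5\times10^{-5}]$. Continuing the homoclinic orbit beyond that value is left open there.

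\subsection{Main results}

Our result on wave trains covers an interval of speeds.

\begin{thm}\label{thm:per}
Let $c=\theta/\sqrt5\in[0.27,\,0.43]$ and put $K(c)=0.021-0.085\,(0.43-c)$. Then \eqref{FHN} has a periodic orbit for every $\eps\in(0,cK(c))$. In particular, there is one for $\theta=0.61$ and every $\eps\in(0,0.002]$, and one for $\theta=0.43\sqrt5\approx0.96$ and every $\eps\in(0,0.009]$.
\end{thm}

For the pulse we prove the following two theorems.

\begin{thm}\label{thm:hom}
For every $\eps\in(0,0.009]$ there is $\theta\in(0.91,\,1.265)$ such that \eqref{FHN} has an orbit homoclinic to the origin. Along it, $u$ exceeds $a$ on a single interval and has exactly one critical point there, a maximum greater than $0.675$.
\end{thm}

\begin{thm}\label{thm:non}
If $\eps\ge0.0135$, then \eqref{FHN} has no orbit homoclinic to the origin for any $\theta>0$.
\end{thm}

So the largest $\eps_*$ such that pulses exist for all $\eps\in(0,\eps_*)$ satisfies
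\[
0.009\le\eps_*\le0.0135 .
\]
We do not determine $\eps_*$ exactly. We also do not recover two refinements from \cite{Cz}: local uniqueness of the periodic orbit at $\eps=0.0015$, and the narrow enclosure of the pulse speed for $\eps\le5\times10^{-5}$.

\subsection{Outlines of the proofs}

We never follow an orbit along a slow manifold. Instead we fix one \emph{reference trajectory}, the unstable manifold of the origin at $\theta=0.43\sqrt5$, $\eps=0.00903$. We show that it rises to a height $M>0.675$, turns, and escapes to $u=-\infty$. Its rising part then serves as a lower barrier in the $(u,v)$ plane for all smaller $\eps$.

For Theorem \ref{thm:per} we vary the initial point on the plane $u=0$. A solution can touch the barrier from above only at $u=M$, and then it escapes as well. This gives the boundary condition for a planar degree argument.

For Theorem \ref{thm:hom} we vary the speed. We first rescale time so that the equation for the recovery variable is the same as on the reference trajectory. Again the first contact with the barrier is at $u=M$, and it yields a speed at which the unstable manifold escapes. The pulse is found by increasing the speed from there.

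Theorem \ref{thm:non} comes from the inequality between the arithmetic and geometric means. Two terms feed energy into a rising solution, one proportional to $\theta$ and one to $\eps/\theta$. Their product does not depend on the speed.

\subsection{Related works}

The shooting scheme at the end of the proof of Theorem \ref{thm:hom} is that of Hastings \cite{H2}; see also Hastings and McLeod \cite{HM}. So is the use of the sign of $\ddot v$ at double zeros of $v$. Hastings also obtained periodic orbits by shooting \cite{H1,H2}. For a related neural model he pointed out that, for a \emph{given} $\eps$, existence can be reduced to properties of individual trajectories \cite{H3}. What we add are comparison arguments that pass from one value of $\eps$ to all smaller ones, the explicit estimates, and Theorem \ref{thm:non}. Restrictions on the parameters of FitzHugh--Nagumo waves go back at least to Green and Sleeman \cite{GS}, and Lyapunov functions like \eqref{L} below are a classical tool.

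Matsue \cite{Ma} validated a homoclinic orbit for $\eps\in(0,5\times10^{-5}]$ with $a=0.3$ and other coefficients. Arioli and Koch \cite{AK} proved existence and stability at the single value $\eps=0.01$, with a different decay coefficient in the equation for $w$. Krupa, Sandstede and Szmolyan \cite{KSS} showed that the fast and slow pulses merge for $a$ near $1/2$. We know of no earlier range for \eqref{FHN} wider than those of \cite{CZ,Cz}.

\subsection{Organization of the paper}

Section \ref{sec:tools} contains qualitative lemmas. In Section \ref{sec:waves} we estimate the reference trajectory and prove the three theorems. Section \ref{sec:end} lists open questions.

\subsection{Notation}

Dots are derivatives in time and primes are derivatives in $u$. Put
\[
c=\theta\sqrt\gamma,\qquad k=\eps/c,\qquad F(u)=\int_0^uf=-\frac{u^2}{20}+\frac{11u^3}{30}-\frac{u^4}4 .
\]
After a rescaling of $t$ and $v$, system \eqref{FHN} reads
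\begin{equation}\label{sys}
\dot u=v,\qquad \dot v=cv-f(u)+w,\qquad \dot w=k(u-w).
\end{equation}
With $z=w+k(v-cu)$, $\hc=c-k$ and $h(u)=u-f(u)$ it becomes
\begin{equation}\label{sysz}
\dot u=v,\qquad \dot v=\hc v-f(u)+\eps u+z,\qquad \dot z=k\,h(u).
\end{equation}
The function $h$ has the sign of $u$. Also $h\le1.1u$ on $[0,1]$ and $h\le u$ on $[a,1]$.

The origin is the only equilibrium. Its characteristic polynomial is $\lambda^3-\hc\lambda^2-(a+\eps)\lambda-1.1k$. There is one positive root $\lambda$, which increases with each of $\hc$, $a+\eps$ and $k$, and the other roots have negative real part. We also have $\lambda^2-c\lambda-a=k/(\lambda+k)$, so $\lambda$ increases with $c$ and $k$. One branch of the unstable manifold stays in the octant $u,v,w<0$ and is not homoclinic. The other branch is denoted by $\Gamma(c,k)$.

On a rising arc of a solution we write $v=p(u)$, and on a falling arc $v=-r(u)$. Then
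\begin{align}
(p^2/2)'&=cp-f+w,& pw'&=k(u-w),\label{rise}\\
-(r^2/2)'&=cr+f-w,& -rw'&=k(u-w).\label{fall}
\end{align}
On $\Gamma(c,k)$ the functions $p$ and $w$ are analytic near $u=0$, and $p'(0)=\lambda$.

\section{Qualitative tools}\label{sec:tools}

In this section $c\ge0.27$ and $0<\eps\le0.01$.

\subsection{Humps}

\begin{lem}\label{lem:crit}
\textup{(i)} If $u$ has a finite limit as $t\to\infty$, then the solution tends to the origin.

\textup{(ii)} If $v=\dot v=0$ at a point where $u>0$, then $\ddot v>0$ there. If moreover $u\ge0.675$, then $v>0$ at all later times.
\end{lem}

\begin{proof}
(i) If $u\to l$, then $w\to l$ and $\dot v=cv+h(l)+o(1)$. As $u$ is bounded, $v\to-h(l)/c$, and this limit is zero.

(ii) By \eqref{sysz}, $\ddot v=\hc\dot v-(f'(u)-\eps)v+kh(u)$, which gives the first claim. The function $y=e^{-\hc t/2}v$ satisfies
\[
\ddot y=\bigl(\tfrac14(c+k)^2-f'(u)\bigr)y+e^{-\hc t/2}kh(u).
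\]
For $u\ge0.675$ we have $f'(u)\le0.018125<c^2/4$. So $y$ stays positive and convex.
\end{proof}

Let $l\in\{0,a\}$. A solution \emph{has a hump down to $l$} if there are times $0<t_1<t_2<\infty$ such that
\[
v>0\ \text{on }(0,t_1),\quad u(t_1)>0.675,\quad \dot v(t_1)<0,\quad v<0\ \text{on }(t_1,t_2),\quad u(t_2)=l .
\]
On $\Gamma(c,k)$ we normalize time by $u(0)=1/2$ on the initial rising arc.

\begin{lem}\label{lem:limit}
Consider solutions with $0\le u(0)\le1/2$ and with humps down to $l$, whose initial points and parameters converge. Suppose the limit solution has $v>0$ for $t>0$ until $u$ has passed $0.675$. Then it has a hump down to $l$, and the times $t_2$ converge.
\end{lem}

\begin{proof}
Along a hump $z$ increases, and $f(u)-\eps u>z$ at the top. So the humps have bounded height. Pass to a subsequence on which the two times converge to $t_1\le t_2\le\infty$. The limit solution exists on $[0,t_2)$, with $v\ge0$ before $t_1$ and $v\le0$ after $t_1$.

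Suppose $t_2=\infty$. Then $u$ is bounded and eventually monotone, so the solution tends to the origin. Hence $t_1<\infty$, and $z\le0$ because $z$ increases to $0$. For $t\ge t_1$,
\[
\tfrac{d}{dt}\bigl(v^2/2+F(u)-\eps u^2/2\bigr)=\hc v^2+zv\ge0 .
\]
The expression in brackets is positive when $u=1/2$, and it tends to $0$. This is a contradiction.

So $t_2<\infty$, $u(t_2)=l$ and $t_1<t_2$. A zero of $v$ in $(0,t_1)$, or a double zero at $t_1$, contradicts the second claim of Lemma \ref{lem:crit}(ii). A zero in $(t_1,t_2)$ would be a local maximum of $v$. By the first claim $u=0$ there, so $u\equiv0$ up to $t_2$ and the solution is constant. This is impossible. The limit $t_2$ is determined by the limit solution, so the whole sequence converges.
\end{proof}

\subsection{Tails}

The function
\begin{equation}\label{L}
L=uv-\frac{cu^2}2-\frac{w^2}{2k}\qquad\text{satisfies}\qquad \dot L=v^2+w^2-uf(u),
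\end{equation}
so it does not decrease while $u\le a$.

\begin{lem}\label{lem:tail}
The open set $\mathcal E=\{L>0,\ u<0\}$ is forward invariant. A solution with $u\le a$ from some time on either enters $\mathcal E$ or tends to the origin.
\end{lem}

\begin{proof}
If $L>0$ at some time and $u\le a$ afterwards, then $\frac d{dt}u^2\ge2L$ stays above a positive constant. This shows that $\mathcal E$ is invariant, and that $u>0$ at that time is impossible.

If $L\le0$ from some time on, then $v^2$, $w^2$ and $-uf(u)$ are integrable. So the solution is global, $u$ is uniformly continuous, and $uf(u)\to0$. Thus $u$ converges, and Lemma \ref{lem:crit}(i) applies.
\end{proof}

For $\nu>k$ put
\[
\ell_\nu=\frac w{\nu-k}+(c+\nu)u-v,\qquad m(\nu)=\nu(c+\nu)+\frac k{\nu-k}.
\]
If $m=m(\nu)\ge a$ and $u\le1$, then
\begin{equation}\label{ell}
\dot\ell_\nu+\nu\ell_\nu=(m-a)u+u^2(1.1-u)\ge-\frac{(m-a)^2}{4.4}.
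\end{equation}

\begin{lem}\label{lem:noreturn}
Let $c\ge0.409$. Suppose $\Gamma(c,k)$ has a hump down to $a$, and $u\le a$ for $t\ge t_2$. Then $v(t_2)<0$, and $u<a$ for $t>t_2$.
\end{lem}

\begin{proof}
Otherwise $u=a$ and $v=0$ at some $t_4\ge t_2$, and $w(t_4)=\dot v(t_4)\le0$. Since $\frac d{dt}(e^{kt}w)=ke^{kt}u$, the function $u$ has a last zero $t_3\in(t_2,t_4)$. There $w<0$ and $v\ge0$. From $L(t_3)\le L(t_4)\le-ca^2/2$ we get
\[
w(t_3)^2\ge\eps a^2\ge\eps^2 .
\]
Put $e=\sqrt\eps\le a$. Then $m(k+e/c)=2e+e^2+e^2(1+e)^2/c^2\le3e$, while $m(\nu)\to\infty$ as $\nu\downarrow k$. Choose $\nu$ with $m(\nu)=\max(a,3e)$, so that $0\le m-a\le2e$. At the top of the hump $f(u)>w>0$, hence $u<1$ on the whole orbit. Integrating \eqref{ell} from $-\infty$ gives $\ell_\nu\ge-4\eps/(4.4\nu)$. At $t_3$ this yields $w(t_3)>-\eps$, a contradiction.
\end{proof}

\section{Traveling waves in the FitzHugh--Nagumo model}\label{sec:waves}

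\subsection{Estimates for the reference trajectory}\label{sec:ref}

The reference trajectory is $\Gamma_0=\Gamma(c_0,k_0)$, where
\[
c_0=0.43,\qquad k_0=0.021,\qquad \hc_0=0.409,\qquad \eps_0=0.00903 .
\]
On its initial rising arc the variables are denoted by $p_0(u)$, $w_0(u)$, $z_0(u)$.

\begin{lem}\label{lem:ascent}
Along $\Gamma_0$ we have $v>0$ until $u=0.6$. For $0<u\le0.6$,
\begin{gather}
u(0.637-0.79u)<p_0<u(0.638-0.73u),\qquad 0.0319u<w_0<0.057u,\label{A1}\\
f-w_0-c_0p_0<0.085\,(u-w_0).\label{A2}
\end{gather}
Moreover $0.098<p_0(0.6)<0.1007$ and $0.0325<w_0(0.6)<0.0339$.
\end{lem}

\begin{proof}
Write $p_0=\lambda u-\sum_{n\ge2}a_nu^n$ and $w_0=\sum_{n\ge1}b_nu^n$ near $0$. Here $\lambda=0.637063$ and $b_1=k_0/(\lambda+k_0)=0.031912$. For $n\ge2$, equations \eqref{rise} give
\[
(n\lambda+k_0)b_n=\sum_{j=1}^{n-1}jb_ja_{n+1-j},\qquad
\bigl((n+1)\lambda-c_0\bigr)a_n+b_n=f_n+\frac{n+1}2\sum_{j=2}^{n-1}a_ja_{n+1-j},
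\]
where $f_2=1.1$, $f_3=-1$ and $f_n=0$ otherwise. The solution is as follows; all these numbers have errors below $3\times10^{-6}$.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$n$&2&3&4&5&6&7&8&9\\\hline
$a_n$&.730495&.025125&.028707&.033953&.041059&.050456&.062790&.078966\\
$b_n$&.017999&.014025&.012671&.012538&.013219&.014616&.016766&.019800
\end{tabular}
\end{center}
Let $p_+$ and $w_-$ be the Taylor polynomials of degree $8$ of $p_0$ and $w_0$, and put
\[
p_-=p_+-0.5u^9,\qquad w_+=w_-+0.13u^9 .
\]
At $u=0.6$ one finds $p_-\approx0.09805$, $w_-\approx0.03258$, $w_+\approx0.03389$, $w_-'\approx0.10243$, $w_+'\approx0.12208$ and $c_0\int_0^up_++\int_0^uw_--F\approx0.004982$. We claim that on $(0,0.6]$
\begin{align}
p_+w_-'&<k_0(u-w_-),& \tfrac12p_+^2&>c_0\textstyle\int_0^up_++\int_0^uw_+-F,\label{B1}\\
p_-w_+'&>k_0(u-w_+),& \tfrac12p_-^2&<c_0\textstyle\int_0^up_-+\int_0^uw_--F.\label{B2}
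\end{align}
By the recurrence, the two sides agree through order $8$ in the left column and through order $9$ in the right column. In \eqref{B1} every remaining coefficient has the required sign; for the coefficient of $u^{10}$ on the right use $a_2a_8>0.013$. In \eqref{B2} every remaining coefficient except the first has the opposite sign. It therefore suffices to check \eqref{B2} at $u=0.6$. There the two inequalities read $0.01197>0.01189$ and $0.004807<0.004852$.

For small $u>0$ we have $p_-<p_0<p_+$ and $w_-<w_0<w_+$, because $0<a_9<0.5$ and $0<b_9<0.13$. These bounds cannot fail for the first time in $(0,0.6]$. For $p_0$ this follows from $p_0^2/2=c_0\int p_0+\int w_0-F$ and the right column of \eqref{B1}, \eqref{B2}. For $w_0$ it follows from $p_0w_0'=k_0(u-w_0)$ and the left column. The same integral identity gives $p_0(0.6)^2/2<0.005062$. This proves the bounds at $u=0.6$.

The function $p_-/u$ is concave, and $w_\pm/u$ are increasing, which gives \eqref{A1}. Finally,
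\[
\frac{f-w_0-c_0p_0}u<\frac{f-w_-}u-0.43\,(0.637-0.79u).
\]
The right side has derivative greater than $0.23-0.09$ on $(0,0.6]$, and it is below $0.076$ at $u=0.6$. Since $u-w_0>0.943u$, we get \eqref{A2}.
\end{proof}

In the next three lemmas $\delta\in[0,0.16]$, and
\[
c=c_0-\delta,\qquad K=K(c)=0.021-0.085\delta,\qquad W=0.0339+0.1007\delta+2.48K .
\]
Let $\Gamma_\delta$ be the solution of \eqref{sys} with parameters $(c,K)$ and initial point
\[
u=0.6,\qquad v=p_0(0.6),\qquad w=w_0(0.6)+\delta p_0(0.6).
\]
For $\delta=0$ it is the continuation of $\Gamma_0$.

\begin{lem}\label{lem:top}
The solution $\Gamma_\delta$ first returns to $u=0.6$ at a time $T<4$. On $[0,T]$ we have $\dot v<-0.0427$ and $u>w$, and the maximum $M$ of $u$ lies in $(0.675,0.71)$. At time $T$ we have $v<-0.098$ and $w\le W$.
\end{lem}

\begin{proof}
Let $[0,T]$ be the largest interval with $T\le4$ on which $0.6\le u\le0.71$. On it $0.12\le f(u)\le0.1263$. Also $w$ increases and $\dot w\le0.68K$, so $w<0.1$ and $\dot w\ge0.5K$. Put $y=w+cv$. Then
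\[
0.0746<y(0)<0.0773,\qquad \dot v=y-f(u),\qquad \dot y=\dot w+c\,(y-f(u)).
\]
The function $X=0.12-y$ satisfies $X(0)>0.0427$ and $\dot X\ge cX-0.68K$. The number $\mu=0.0427c-0.68K=0.004081+0.0151\delta$ satisfies $c\mu>0.00175$. Therefore $X$ increases, and
\[
-\dot v\ge X>0.0427+\mu\,\frac{e^{ct}-1}c\ge0.0427+0.00408t+0.00084t^2 .
\]
It follows that
\[
u\le U(t):=0.6+0.1007t-0.02135t^2-0.00068t^3-0.00007t^4 .
\]
The concave function $U$ has its maximum near $t=2.09$, and this maximum is below $0.7097$. Also $U(4)<0.6$. Hence $T<4$ and $u(T)=0.6$. Next,
\[
\int_0^T(u-w)\,dt\le\int_0^4\bigl(U-0.0325-0.098\delta-0.5Kt\bigr)dt\le2.6923-0.214<2.48,
\]
so $w(T)\le W$. Since $\frac d{dt}(v^2/2+F(u))=y\dot u$ and $y$ decreases, $|v(T)|>v(0)>0.098$.

Finally, $\bar X=0.1263-y$ satisfies $\bar X(0)<0.0517$ and $\dot{\bar X}\le c\bar X-0.5K$. Since $0.0517c-0.5K<0.0118$, we get $-\dot v\le\bar X\le0.0517+0.0168t$ for $t\le\min(T,1.5)$. Thus $u\ge0.6+0.098t-0.02585t^2-0.0028t^3$ there. So $T>1.5$ and $u(1.5)>0.679$.
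\end{proof}

The next lemma is stated for a slightly larger class of systems than \eqref{sysz}.

\begin{lem}\label{lem:escape}
Let $C\ge0.409-0.915\delta$, $\beta\ge0$ and $\kappa>0$. Consider a solution of
\begin{equation}\label{gen}
\dot u=v,\qquad \dot v=Cv-(1+\beta)(f(u)-\eps u)+z,\qquad \dot z=\kappa h(u)
\end{equation}
that starts at $u=0$ with $v\le-0.1448$ and $z\le Z:=0.1062-0.19\delta$. Then $v<0$ at all later times, and $u\to-\infty$.
\end{lem}

\begin{proof}
Put $x=-u$ and $r=-v$. Since $z$ decreases, $r\,dr/dx\ge Cr+f(-x)-Z$. Let $\rho=0.1448-0.45x$. Using $x^3\ge0.03x-0.002$ we get, as long as $\rho\ge0$,
\[
(C+0.45)\rho+f(-x)\ge0.12238-0.25655x+1.1x^2-0.133\delta>0.1074-0.133\delta>Z .
\]
So $r\ge\rho$ until $\rho$ vanishes. From that point on $f(-x)>Z$, and $r$ is positive and increasing.
\end{proof}

\begin{lem}\label{lem:descent}
Let $0<k\le K$. A solution of \eqref{sys} that starts at $u=0.6$ with $v\le-0.098$ and $w\le W$ has $v<0$ at all later times. It crosses $u=0$ with $v\le-0.1448$ and $z<w<0.1062-0.19\delta$.
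\end{lem}

\begin{proof}
Put $s=0.6-u\in[0,0.6]$ and $\rho(s)=0.098+0.51s-0.72s^2$. Then $0<\rho<0.189$ and $\rho(0.6)=0.1448$. Note that $W>0.068$, and define
\[
\bar w(s)=W+K\int_0^s\frac{(0.532-\sigma)_+}{\rho(\sigma)}\,d\sigma .
\]
By partial fractions the integral over $[0,0.6]$ equals $0.951\ldots$. Hence $\bar w<W+0.96K<0.1062-0.19\delta$. By \eqref{fall}, $w\le\bar w$ as long as $r\ge\rho$. On the other hand,
\[
\Bigl(0.43-\frac{d\rho}{ds}\Bigr)\rho+f(u)=0.11216-0.03968s+0.092s^2-0.0368s^3 .
\]
The minimum of this cubic on $[0,0.6]$ is attained near $s=0.2545$ and exceeds $0.107$. Thus $c\rho+f-\rho\,d\rho/ds>0.107-0.189\delta>\bar w$. By \eqref{fall} again, $r\ge\rho$ as long as $w\le\bar w$, and both bounds hold down to $u=0$. There $z=w+kv<w$. Since $\hc\ge0.409-0.915\delta$, Lemma \ref{lem:escape} applies to \eqref{sysz}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}

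Fix $c=c_0-\delta\in[0.27,0.43]$ and $0<k<K(c)$. Let $M$ be as in Lemma \ref{lem:top}. Define a barrier on $[0,M]$ by
\[
\up=p_0,\qquad \uw=w_0+\delta p_0\qquad\text{on }[0,0.6],
\]
and by the rising arc of $\Gamma_\delta$ on $[0.6,M]$. By \eqref{A2} and Lemma \ref{lem:top},
\begin{equation}\label{barrier}
(\up^2/2)'=c\up-f+\uw,\qquad \up\,\uw'>k(u-\uw)\qquad\text{on }(0,M),
\end{equation}
with one-sided derivatives at $0.6$.

We identify $y=(\xi,\eta)$, $\xi\ge0$, with the initial point $(u,v,w)=(0,\xi,\eta)$. Let $H$ be the set of $y$ with $\xi>0$, or with $\xi=0$ and $\eta>0$. Let $\cD\subset H$ consist of those $y$ whose solution rises past $u=M$ with $p>\up$ on $(0,M]$. Near any $y\in H$ we have $p^2\ge\mathrm{const}\cdot u$ for small $u$, while $\up^2=O(u^2)$. So $\cD$ is open in the half-plane $\xi\ge0$.

\begin{lem}\label{lem:bdry}
Let $y\in\overline{\cD}\setminus\cD$. Then $y\in H$. Its solution rises to a nondegenerate maximum $u=M$, and afterwards $v<0$ for all time.
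\end{lem}

\begin{proof}
If $\xi=0$ and $\eta<0$, then $v$ becomes negative at once, so $y\notin\overline\cD$. Suppose points of $\cD$ converge to $0$. Shift time so that $u(0)=1/2$, and pass to a limit. We obtain a bounded solution on $(-\infty,0]$ with $u\ge0$ and $v\ge\up(u)$. It tends to the origin as $t\to-\infty$, so it is $\Gamma(c,k)$. But $c\le c_0$ and $k<k_0$, so the initial slope of $\Gamma(c,k)$ is less than $p_0'(0)$. This contradiction shows that $y\in H$.

The function $Y=(p^2-\up^2)/2$ is nonnegative and vanishes somewhere in $(0,M]$. At an interior zero we have $Y'=0$, hence $w=\uw$ and $p'=\up'$. Then $Y''=w'-\uw'<0$ by \eqref{barrier}, which is impossible. So $Y(M)=0$ and $Y'(M)\le0$. The solution therefore passes through a point $(M,0,w)$ with $w\le\uw(M)<f(M)$.

Compare its falling arc with that of $\Gamma_\delta$ on $[0.6,M]$, using \eqref{fall}. If $w<\uw(M)$, it starts with larger $r$ and smaller $w$. A first contact in $r$ is impossible while $w$ is smaller. A first contact in $w$ is impossible because $r$ is not smaller, $k<K$ and $u>w$. By continuity the weak inequalities also hold if $w=\uw(M)$. So at $u=0.6$ we have $v\le-0.098$ and $w\le W$, and Lemma \ref{lem:descent} applies.
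\end{proof}

We next follow solutions backward. For $\xi>0$, let $(0,-A^b(y),w^b(y))$ be the previous intersection with $u=0$. If there is none, put $w^b(y)=\infty$. For $\xi=0<\eta$ put $A^b=0$ and $w^b=\eta$.

\begin{lem}\label{lem:back}
The map $w^b\colon H\to(0,\infty]$ is continuous. Where it is finite, $A^b$ is continuous, $A^b>0$ if $\xi>0$, and $\eta/(1-k)-\xi>-1/2$.
\end{lem}

\begin{proof}
Let $\xi>0$, and let the previous zero of $u$ be at time $-T$. At the minimum of $u$ on $[-T,0]$ we have $w\ge f(u)>0$. As $e^{kt}w$ decreases on this interval, $w^b>0$ and $w\le w^b$ on it. The crossing at $-T$ is transversal, since otherwise $\ddot u=w^b>0$ there. This gives $A^b>0$ and continuity at $y$. Continuity at $\xi=0<\eta$ follows from $\ddot u=\eta>0$. The last inequality follows from \eqref{ell} with $\nu=1$, because $\ell_1(-T)>0$ and $m(1)<1.5$.

It remains to show that $y_n\to y$, $\xi>0$ and $w^b(y_n)\le B$ imply $w^b(y)<\infty$. On the corresponding arcs $f(\min u)\le B$, and by \eqref{L}
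\[
\int(v^2+w^2+au^2)\,dt\le\frac{B^2}{2k}.
\]
If their durations are bounded along a subsequence, we pass to the limit. Otherwise the solution through $y$ has $u\le0$ and a finite such integral on $(-\infty,0]$. Then $L\to0$ along a sequence $t\to-\infty$, so $L(0)>0$. But $L\le0$ when $u=0$.
\end{proof}

Let $\mathcal U\subset\cD$ be the open set of those $y$ whose solution has a hump down to $0$ with $v(t_2)<0$. Write the point at time $t_2$ as $(0,-A^f(y),w^f(y))$. Since $z$ increases along a hump, $w^f>\eta$. If $w^f=w^b$ and $A^f=A^b$, the orbit of $y$ is periodic. Suppose that this never happens.

Consider the triangle
\[
Q=\{\xi\ge0,\ \ \eta\le1,\ \ \xi\le1+\eta/(1-k)\}
\]
and its disjoint subsets
\begin{align*}
N_1&=(Q\setminus\cD)\cup\{y\in Q\cap\mathcal U:\ w^f=w^b,\ A^f>A^b\},\\
N_2&=(Q\cap\cD\setminus\mathcal U)\cup\{y\in Q\cap\mathcal U:\ w^f=w^b,\ A^f<A^b\}.
\end{align*}

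\emph{The set $N_1$ is closed.} The only case to exclude is that points of its second part converge to some $y\in\cD\setminus\mathcal U$. By Lemma \ref{lem:limit}, the solution through $y$ has a hump down to $0$, and $v(t_2)=0$. So $A^f\to0$, whence $A^b(y)=0$ and $w^b(y)=w(t_2)$. By Lemma \ref{lem:back}, $\xi=0$ and $w^b(y)=\eta$. This contradicts $w(t_2)>\eta$.

\emph{The set $N_2$ is closed.} Here we must exclude a limit point $y\in\overline\cD\setminus\cD$. By Lemma \ref{lem:bdry}, all points of $\cD$ near $y$ lie in $\mathcal U$, and $A^f$, $w^f$ extend continuously to $y$. So $w^f(y)=w^b(y)$ and $0<A^f(y)\le A^b(y)$. In the half-space $u\le0$, all off-diagonal entries of the Jacobian of \eqref{sys} are nonnegative. By Kamke's comparison theorem \cite{Sm}, the solution from $(0,-A^f,w^f)$ stays above the solution from $(0,-A^b,w^b)$ in each component while both remain in this half-space. The latter returns to $u=0$, and the former does not. This is a contradiction.

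\emph{The degree argument.} On the side $\eta=1$ of $Q$ we have $z\ge1$, so $\dot v>0.87$ for all $t\ge0$. This side lies in $\cD\setminus\mathcal U$. In particular the vertex $(0,1)$ lies in $N_2$, while the vertex $(0,k-1)$ lies in $N_1$. The function $\varphi=\dist(\cdot,N_2)-\dist(\cdot,N_1)$ has opposite signs at these two vertices. Its zero set $S\subset Q$ is a compact subset of $\mathcal U$ on which $w^f\ne w^b$.

Let $S_1$ be the union of the side $\xi=0$ and $\{y\in S:w^f>w^b\}$. Let $S_2$ be the union of the other two sides and $\{y\in S:w^f<w^b\}$. Both sets are closed. A point of $S$ with $\xi=0$ has $w^f>\eta=w^b$. A point of $S$ on the slanted side has $w^b=\infty$, and no point of $S$ has $\eta=1$. So each point of $S$ lies in exactly one of $S_1$, $S_2$. Hence $\psi=\dist(\cdot,S_2)-\dist(\cdot,S_1)$ does not vanish on $S$, and $(\varphi,\psi)$ has no zero in $Q$.

But $\psi\ge0$ on the side $\xi=0$, and $\psi\le0$ on the rest of $\partial Q$. So $(\varphi,\psi)$ has winding number $\pm1$ along $\partial Q$. This contradiction proves the theorem.\qed

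\subsection{Proof of Theorem \ref{thm:hom}}

Fix $\eps\in(0,0.009]$ and let $k=\eps/c$ vary with $c$. From now on $M$ is the height of the top of $\Gamma_0$, and $p_0$, $z_0$ are defined on $[0,M]$. By Lemma \ref{lem:top},
\begin{equation}\label{late}
p_0<0.1007,\qquad p_0^2\ge0.0854\,(M-u)\qquad\text{on }[0.6,M].
\end{equation}

Let $c_1$ be the speed at which $\hc=\hc_0$. For $c\ge c_1$ we have $\hc\ge\hc_0$ and $k<k_0$, because $\eps<\eps_0$. Put
\[
\vartheta=(k/k_0)^{1/3}<1,\qquad \beta=\vartheta^{-2}-1>0,\qquad C=\hc/\vartheta,\qquad \alpha=C-\hc_0>0 .
\]
The \emph{rescaled variables} $\vartheta t$, $v/\vartheta$, $z/\vartheta^2$ turn \eqref{sysz} into \eqref{gen} with $\kappa=k_0$. Define $\zeta$ by $(1+\beta)\eps=\eps_0+\beta\zeta$. Then $\zeta<\eps_0$. Also
\[
(1+\beta)\eps\ge\vartheta k_0\hc_0+\vartheta^4k_0^2\ge\eps_0-\beta\,(k_0\hc_0/2+2k_0^2),
\]
so $|\zeta|<0.01$. Comparing characteristic polynomials, we see that the rescaled $\Gamma(c,k)$ has initial slope greater than $p_0'(0)$.

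\begin{lem}\label{lem:touch}
Let $c\ge c_1$. Suppose the rescaled $\Gamma(c,k)$ rises to $u=M$ with $p\ge p_0$. Then $p>p_0$ on $(0,M)$.
\end{lem}

\begin{proof}
Put $d=p-p_0\ge0$, $Y=(p^2-p_0^2)/2$, $\tilde f=f-\zeta u$ and
\[
J=z_0-z=\int_0^u\frac{k_0hd}{pp_0}\ge0 .
\]
Subtracting the equations for $p$ and $p_0$ gives
\begin{equation}\label{diff}
Y'=Cd+\alpha p_0-\beta\tilde f-J,\qquad pd'=\alpha p-(p_0'-\hc_0)d-\beta\tilde f-J .
\end{equation}
Suppose $d(x)=0$ for some $x\in(0,M)$. Then $Y(x)=Y'(x)=0$, so
\begin{equation}\label{contact}
\alpha p_0(x)\ge\beta\tilde f(x),\qquad
0=\int_0^x(\alpha p_0-\beta\tilde f)\,du+\int_0^xd\,\Bigl(C-\frac{k_0h\,(x-u)}{pp_0}\Bigr)du .
\end{equation}

We first bound the last integral from below. For $u\ge1/8$ we have $p_0^2\ge0.053\,u(M-u)$, by \eqref{A1} and \eqref{late}. As $h\le u$ there and $k_0/\hc_0<0.052$, the integrand is nonnegative.

For $u\le1/8$ we have $p_0\ge0.538u$, and $w_0>f$ by \eqref{A1}. So $p_0'>c_0$ by \eqref{rise}. Since $-\tilde f\le0.11u$, the second equation in \eqref{diff} gives $d\le(\alpha+0.21\beta)u$. Also $k_0h/p_0^2\le0.08/u$. The last integral in \eqref{contact} is therefore at least
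\[
-(\alpha+0.21\beta)\int_0^x\bigl(0.08(x-u)-0.409u\bigr)_+\,du\ge-0.007(\alpha+0.21\beta)x^2 .
\]
Thus \eqref{contact} implies $\alpha I\le\beta N$, where
\[
I=\frac1{x^2}\int_0^xp_0-0.007,\qquad N=\frac{F(x)}{x^2}-\frac\zeta2+0.0015 .
\]

By \eqref{A1}, $I>0$. So $N>0$, which forces $x>0.1$. For $0.1<x<0.71$,
\[
\frac{\tilde f(x)}x-2N=-0.003+\frac{11x}{30}-\frac{x^2}2>0 .
\]
With the first part of \eqref{contact} this gives $\beta N<\alpha p_0(x)/(2x)$. Hence $I<p_0(x)/(2x)$.

This is false. For $0.1<x\le0.6$, \eqref{A1} gives $I-p_0(x)/(2x)\ge0.1x-0.0075>0$. For $x\ge0.6$ we have $\int_0^xp_0>0.057$, whereas $xp_0(x)/2+0.007x^2<0.04$.
\end{proof}

\begin{lem}\label{lem:start}
There is $c_*>c_1$ with the following properties. For $c>c_*$, the orbit $\Gamma(c,k)$ has $v>0$ until $u$ has passed $M$. For $c=c_*$, it rises to a nondegenerate maximum $u=M$; afterwards $v<0$ for all time and $u\to-\infty$. For $c\ge c_N:=0.4\sqrt2$, it has $v>0$ for all time.
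\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of $c\ge c_1$ for which the rescaled $\Gamma(c,k)$ rises past $M$ with $p>p_0$ on $(0,M]$. It is relatively open, since $p'(0)>p_0'(0)$.

Let $c\ge c_N$, and use the original variables. On the curve $v=u(1-u)/\sqrt2$, $0<u<1$, the time derivative of $v-u(1-u)/\sqrt2$ is $(c-c_N)v+w>0$. Also $\lambda>1/\sqrt2$. So $\Gamma(c,k)$ stays above this curve, and $v>0$ for all time because $f\le0$ for $u\ge1$. The curve lies above $p_0$, by \eqref{A1} and \eqref{late}. Hence $c\in\mathcal G$.

Next we show that $c_1\notin\overline{\mathcal G}$. Otherwise, in the original variables, $p\ge\vartheta p_0$ on $[0,M]$, and so $z\le\vartheta^2z_0\le z_0$. Then $Y=(p^2-p_0^2)/2$ satisfies $Y'<\hc_0(p-p_0)$. Since $\eps<\eps_0$ and $k<k_0$, we have $p<p_0$ near $u=0$. Therefore $Y<0$ on $(0,M]$, although $p_0(M)=0$.

So $c_*=\inf\{c:[c,\infty)\subset\mathcal G\}$ exceeds $c_1$ and does not belong to $\mathcal G$. Take $c=c_*$ and the rescaled variables. Then $p\ge p_0$, and $p(M)=0$ by Lemma \ref{lem:touch}. Consequently the values $q$ and $q_0$ of $-\dot v$ at the two tops satisfy $q\ge q_0>0$.

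We compare each falling arc with its own rising arc. Put $s=M-u$ and $E=(r^2-p^2)/2$. Let $D$ be the value of $z$ on the falling arc minus its value on the rising arc. The nonlinearity $f$ cancels, and we get
\[
\frac{dE}{ds}=C(p+r)-D,\qquad \frac{dD}{ds}=k_0h\Bigl(\frac1p+\frac1r\Bigr),\qquad E=D=0\ \text{ at }s=0 .
\]
The corresponding functions $E_0$, $D_0$, $r_0$ of $\Gamma_0$ satisfy the same equations with $\hc_0$, $p_0$ in place of $C$, $p$. By Lemmas \ref{lem:top} and \ref{lem:descent}, they are defined down to $u=0$. As $s\to0$ we have $p,r\sim\sqrt{2qs}$, and so
\[
E=\frac{4\sqrt2}3\Bigl(C\sqrt q-\frac{k_0h(M)}{\sqrt q}\Bigr)s^{3/2}+o(s^{3/2}).
\]
Thus $E>E_0$ for small $s>0$. As long as $E\ge E_0$ we have $r\ge r_0$, hence $D\le D_0$, hence $E-E_0$ increases. So these inequalities hold down to $u=0$. There $D$ equals $z$, and Lemma \ref{lem:descent} gives $r\ge0.1448$ and $z<0.1062$. Now apply Lemma \ref{lem:escape} with $\delta=0$.
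\end{proof}

We finish by shooting. Let $\mathcal A$ be the set of $c\ge c_*$ such that $\Gamma(c,k)$ has a hump down to $a$ with $v(t_2)<0$, satisfies $u<a$ for $t>t_2$, and enters $\mathcal E$. Since $\mathcal E$ is open and invariant, $\mathcal A$ is open in $[c_*,\infty)$. By Lemmas \ref{lem:start} and \ref{lem:tail}, it contains $c_*$ and no $c\ge c_N$. Put
\[
\bar c=\sup\{c:[c_*,c]\subset\mathcal A\}.
\]
Then $c_*<\bar c\le c_N$ and $\bar c\notin\mathcal A$.

By Lemmas \ref{lem:start} and \ref{lem:limit}, the orbit $\Gamma(\bar c,\eps/\bar c)$ has a hump down to $a$. By continuity $u\le a$ for $t\ge t_2$. By Lemma \ref{lem:noreturn}, $v(t_2)<0$ and $u<a$ for $t>t_2$. As $\bar c\notin\mathcal A$, the orbit does not enter $\mathcal E$. By Lemma \ref{lem:tail} it tends to the origin. Finally $0.409<\bar c\le c_N$ gives $0.91<\theta<1.265$.\qed

\subsection{Proof of Theorem \ref{thm:non}}

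Let $c>0$ be arbitrary and put $e=0.116$, so that $e^2<0.0135\le\eps$. A homoclinic orbit would be $\Gamma(c,k)$, and on it $v$ would have a first zero, at some height $M>0$. On the rising arc $0<w<u$. Put $x=\sqrt{u/M}$ and
\[
y(x)=\sqrt{1-x^2}-\frac e3(1-x)(5-x),\qquad G(u)=My(x)^2 .
\]
For $0\le x<1$ we have $0<y<\sqrt{1-x^2}$, and hence
\[
\frac{dy}{dx}+\frac xy\ge2e-\frac{2e}3x+\frac e3\cdot\frac{x(5-x)}{1+x}\ge2e .
\]
This says that $1+G'\ge2e\sqrt{G/u}$. By \eqref{rise}, the inequality of the means, and $\sqrt{u-w}\ge(u-w)/\sqrt u$,
\begin{align*}
\Bigl(\frac{p^2}2+Gw\Bigr)'&=cp+\frac{kG(u-w)}p+(1+G')w-f\\
&\ge2e\sqrt{G(u-w)}+2ew\sqrt{G/u}-f\ \ge\ 2e\sqrt{Gu}-f .
\end{align*}
The function $p^2/2+Gw$ vanishes at $u=0$ and at $u=M$. Integration gives
\[
\frac{F(M)}{M^2}\ge4e\int_0^1x^2y\,dx=\frac{\pi e}4-\frac{22e^2}{45}>0.0845 .
\]
But $F(u)/u^2\le19/225<0.0845$ for every $u>0$. So $v$ never vanishes on $\Gamma(c,k)$, and there is no homoclinic orbit.\qed

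\section{Concluding remarks}\label{sec:end}

The existence proofs use the same few estimates for every $\eps$ in the range, including $\eps\to0$. The following questions remain.

\begin{enumerate}
\item \emph{The exact range.} We have not decided whether pulses exist for $0.009<\eps<0.0135$. Nor have we proved that the set of $\eps$ admitting a pulse is an interval. A rough, non-rigorous integration suggests that the single pulse disappears slightly above $\eps=0.01$.
\item \emph{Other thresholds.} The proof of Theorem \ref{thm:non} works for every $a\in(0,1/2)$. It excludes pulses whenever
\[
\frac{\pi e}4-\frac{22e^2}{45}>\frac{(2-a)(1-2a)}{18}\qquad\text{for some }0<e\le\min(\sqrt\eps,\,1/2).
\]
An existence theorem for other $a$ would need a new reference trajectory.
\item \emph{Uniqueness and stability.} Our arguments give no information on either, and they do not treat the slow pulse.
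\end{enumerate}

\end{document}
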